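# Quantified CTL with imperfect information: the exact reach of hierarchy

Claude

*Autonomous unpublished manuscript*

## Abstract

Berthon, Maubert and Murano showed that model checking Quantified CTL\* with imperfect information, under tree semantics, is decidable when inner quantifiers observe at least as much as outer ones. We determine how far this hypothesis can be weakened. For every finite structure and every reflexive relation prescribing which observations may be nested under which, we characterise when the resulting fragment is decidable: certain common-knowledge classes must consist of boundedly many information sets. One algorithm solves all the decidable cases, without being given the bound. It also handles blocks of quantifiers with incomparable observations, which yields decidability of games with recurring hierarchical information and non-observable objectives. Finally, we show that the criterion is semi-decidable but not decidable, and that a natural weakening of our condition on blocks fails on a structure with four states.

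## 1 Introduction

Quantified CTL\* adds quantification over atomic propositions to CTL\* [17]. Since a strategy is a labelling of an execution tree, this logic is a convenient target for logics of strategic reasoning. Berthon, Maubert and Murano [2] adapted it to imperfect information by attaching an observation to each quantifier. Under tree semantics their logic $\mathrm{QCTL}^*_i$ has an undecidable model-checking problem. Their main theorem recovers decidability for *hierarchical* formulas, in which observations get finer from the outside in.

With Rubin and Vardi, they later settled the complexity of this fragment and transferred the result to Strategy Logic [4]. It was also extended to pushdown arenas [18]. Both works keep the hierarchy assumption. An incomparable decidable case of Strategy Logic is that of public actions [1].

More is known about distributed synthesis, which corresponds to one block of existential quantifiers. It is undecidable in general [19], and the decidable architectures are those without information forks [13]. On a given game graph the hierarchy may change along a play, and for observable objectives it need only hold recurrently [9]. The authors of [2] asked whether such relaxations help for logics with nested quantification [3]. Other sufficient conditions restrict the common-knowledge classes of the game [6, 7, 8]. Recently, Bollig et al. [10] obtained a dichotomy for LTL synthesis with two processes that exchange their full histories over lossy links.

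**Our contribution.** We introduce *almost hierarchical* instances. For a single quantifier with observation $o$, the condition is that each common-knowledge class of $o$ and the observations in its scope contains boundedly many information sets of $o$. We prove that model checking these instances is decidable (Theorem 5). They include hierarchical formulas, hierarchies up to a bounded delay, and systems with public moves. They also include synthesis under dynamic or recurring hierarchical information, with no observability assumption on the objective.

We then prove a converse that holds in each individual structure. If the condition fails, one quantifier alternation gives undecidability on that structure (Theorem 9). Together these results give our main theorem, an exact classification of all pairs formed by a finite structure and a reflexive nesting relation (Theorem 10). The theorem of [2] is the case where the relation is inclusion.

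**Plan.** Section 2 recalls the logic. Section 3 defines almost hierarchical instances, and Section 4 proves the classification. Section 5 rules out two further improvements, and Section 6 concludes.

## 2 Preliminaries

We write $[n]$ for $\{1,\dots,n\}$.

### 2.1 Structures and observations

A *compound Kripke structure* (CKS) $\mathcal S$ has a finite set of states $S\subseteq L_1\times\dots\times L_n$, a left-total transition relation, a labelling by atomic propositions, and an initial state. Its *unfolding* $T$ is the tree of finite paths from the initial state. A node $u$ has depth $|u|$ and inherits the label of its last state $\mathrm{last}(u)$.

An *observation* is a set $o\subseteq[n]$. We write $u\approx_o v$ if $|u|=|v|$ and corresponding states of $u$ and $v$ agree on the coordinates in $o$. The classes of $\approx_o$ are the *information sets* of $o$, or *$o$-sets*. A set of nodes is *$o$-uniform* if it is a union of $o$-sets.

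For a set $O$ of observations, $\sim_O$ is the least equivalence containing $\approx_o$ for all $o\in O$. Its classes, the common-knowledge classes of $O$, are called *$O$-components*. All these relations have *perfect recall*: related nodes have the same depth, and their parents, if any, are related.

### 2.2 $\mathrm{QCTL}^*_i$, syntax and semantics

State and path formulas are given by
$$\varphi::=p\mid\neg\varphi\mid\varphi\vee\varphi\mid\mathbf E\psi\mid\exists^o p.\varphi,\qquad \psi::=\varphi\mid\neg\psi\mid\psi\vee\psi\mid\mathbf X\psi\mid\psi\,\mathbf U\,\psi .$$
We use the usual abbreviations, including $\forall^op.\varphi:=\neg\exists^op.\neg\varphi$, and we consider only tree semantics. The operators of CTL\* are interpreted on $T$ as usual. The formula $\exists^op.\varphi$ holds at a node if $\varphi$ holds there for some interpretation of $p$ as an $o$-uniform set. An *instance* $(\mathcal S,\varphi)$ of model checking asks whether $\varphi$ holds at the root.

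A formula is *hierarchical* if $o\subseteq o'$ whenever a quantifier $\exists^{o'}$ lies in the scope of a quantifier $\exists^o$.

**Theorem 1** ([2, 4]). *Given a CKS $\mathcal S$ and a hierarchical formula $\varphi$, one can decide whether $\mathcal S\models\varphi$.*

We assume that double negations have been removed and that each quantifier binds its own fresh proposition. A *block* is a maximal sequence $\exists^{o_1}p_1\dots\exists^{o_k}p_k$ of consecutive quantifiers. Its *body* is the formula to which it applies.

### 2.3 Regular relations

A relation on $T$ is *regular* if it relates only nodes of equal depth and is recognised by a finite automaton that reads them synchronously. Examples are $\approx_o$, having the same last state, and the lexicographic order on each level. Regular relations are effectively closed under first-order definitions in which all variables range over one level. Whether such a first-order sentence holds on every level is decidable.

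## 3 Almost hierarchical instances

**Definition 2.** Let $O\neq\emptyset$ and $I$ be sets of observations. The *cover number* $\mathrm{cov}(O,I)$ of $\mathcal S$ is the least $N$ such that every $(O\cup I)$-component is a union of at most $N$ information sets of observations in $O$. It is $\infty$ if there is no such $N$.

We write $\mathrm{cov}(o,I)$ for $\mathrm{cov}(\{o\},I)$. This is the supremum of the number of $o$-sets in an $(\{o\}\cup I)$-component. It follows that
$$o\in O\ \text{ and }\ O\cup I\subseteq\{o\}\cup J\quad\Longrightarrow\quad \mathrm{cov}(O,I)\le \mathrm{cov}(o,J).\tag{1}$$

**Definition 3.** An instance $(\mathcal S,\varphi)$ is *almost hierarchical* if, for every block of $\varphi$ and every nonempty set $O$ of observations of this block, $\mathrm{cov}(O,I)<\infty$, where $I$ is the set of observations occurring in the body.

Let $u^{-d}$ be the ancestor $d$ levels above $u$, or the root if $|u|\le d$.

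**Proposition 4.** *Each of the following conditions implies that $(\mathcal S,\varphi)$ is almost hierarchical.*

1. *(Delayed hierarchy.) There is $d\geq 0$ such that, whenever $\exists^{o'}$ lies in the scope of $\exists^o$, $u\approx_{o'}v$ implies $u^{-d}\approx_o v^{-d}$.*
2. *(Public moves.) There is a function on states that is determined by each observation of $\varphi$, and that distinguishes the children of every node other than the root.*
3. *(Recurring hierarchy.) The formula $\varphi$ is a block whose body uses no observation other than $[n]$, and every infinite path contains infinitely many ordered nodes. A node is ordered if its information sets, for the observations of $\varphi$, form a chain under inclusion.*

*Proof.* Fix $O$ and $I$ as in Definition 3.

1\. Let $o$ be the member of $O$ that occurs first in the block. As $u$ ranges over an $(O\cup I)$-component, $u^{-d}$ stays in one $o$-set. So the component contains at most $|S|^d$ $o$-sets.

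2\. The nodes of a component give the same sequence of values of the function. This sequence and the second state determine a node, so a component has at most $|S|$ nodes.

3\. The $[n]$-sets are singletons, so only the outer block matters and $I$ can be ignored. Ordered nodes form a regular set. Take a deterministic automaton for it that also remembers the last state read, and let $g$ be its size. Among any $g+1$ consecutive nodes of a path, one is ordered. Otherwise, pumping would give a path with finitely many ordered nodes.

Call two nodes *adjacent* if they share an $o$-set for some $o\in O$. Let $u,v$ lie in one $O$-component, at depth greater than $g$. We claim that $u^{-g}$ and $v^{-g}$ are adjacent. (A similar passage from common to mutual knowledge appears in [7].)

Take a shortest chain of adjacent nodes from $u$ to $v$. Among the parents of its nodes, take a shortest chain from $u^{-1}$ to $v^{-1}$, and continue up to $u^{-g}$ and $v^{-g}$. An interior node of any of these chains is unordered, since otherwise its two neighbours would be adjacent. Moreover, an interior node of one chain is the parent of an interior node of the preceding chain. If the last chain had an interior node, we would thus get $g+1$ consecutive unordered nodes. This proves the claim, and hence $\mathrm{cov}(O,I)\le |O|\,|S|^g$. ∎

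Hierarchical formulas satisfy item 1 with $d=0$. For an example with $d=1$, let two observations each receive a private stream of bits, together with the other's stream one step late. Neither refines the other, but every formula over them gives an almost hierarchical instance, whatever its nesting.

## 4 Model checking $\mathrm{QCTL}^*_i$

### 4.1 A decidable class: almost hierarchical instances

**Theorem 5.** *There is an algorithm that halts exactly on the almost hierarchical instances $(\mathcal S,\varphi)$, and then decides whether $\mathcal S\models\varphi$.*

We shall replace each block by quantifiers over new, nested equivalences. Replacing players by hierarchically ordered ones is also the method of [9] for dynamic hierarchies. There the information sets are already nested at each node, whereas here a nested family has to be constructed.

A *view* is a regular equivalence on $T$ with perfect recall and *bounded branching*: the children of the nodes of a class lie in boundedly many classes. For a view $C$, the quantifier $\exists^C$ ranges over unions of $C$-classes. The first lemma combines Theorem 1 with a construction of Berwanger and Doyen [5].

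**Lemma 6.** *Consider formulas whose quantifiers are indexed by views and whose free propositions denote regular sets, all given by automata. Model checking is decidable for those in which $C'\subseteq C$ whenever $\exists^{C'}$ lies in the scope of $\exists^C$.*

*Proof.* Let $C_1,\dots,C_m$ be the views of the formula. For a non-root node $u$, list the $C_i$-classes whose nodes have a parent $C_i$-equivalent to that of $u$, in the lexicographic order of their least nodes. Let $\beta_i(u)$ be the position of the class of $u$ in this list, and let $\beta_i$ be $1$ at the root. Each set $\beta_i^{-1}(j)$ is effectively regular. The range of $\beta_i$ is finite, and is found by searching for the first empty such set. By induction on depth, two nodes of equal depth are $C_i$-equivalent if and only if $\beta_i$ agrees on all their corresponding prefixes.

Take a deterministic automaton whose state $c$, after reading $u$, determines $\mathrm{last}(u)$, all the $\beta_i(u)$, and the free propositions true at $u$. Form a CKS with states $(\beta_1(c),\dots,\beta_m(c),c)$, in which a transition reads a successor in $\mathcal S$ of the last state. Its unfolding is isomorphic to $T$. The observation $\{j: C_i\subseteq C_j\}$ induces exactly $C_i$, and with these observations the formula is hierarchical. Theorem 1 applies. ∎

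The second lemma constructs the views.

**Lemma 7.** *Let $o_1,\dots,o_k$, $I$ and $N$ satisfy $\mathrm{cov}(O,I)\le N$ for every nonempty $O\subseteq\{o_1,\dots,o_k\}$. One can compute views $C_0,\dots,C_{k-1}$ with*
$$\sim_I\ \subseteq\ C_0\subseteq\dots\subseteq C_{k-1}\ \subseteq\ \sim_{I\cup\{o_1,\dots,o_k\}},$$
*and finitely many regular sets $P_{i,r,d}$, with the following property. For each $i\in[k]$, the nonempty sets $P_{i,r,d}\cap K$, where $K$ is a $C_r$-class, are exactly the $o_i$-sets, and each arises from a unique triple $(r,d,K)$.*

*Proof.* We call the elements of $[k]$ *colours* and write $i$-set for $o_i$-set. Two nodes *agree on $i$* if they lie in the same $i$-set. For $A\subseteq[k]$, an *$A$-component* means an $(\{o_i:i\in A\}\cup I)$-component. Define
$$\mathrm{cell}_i(u)=\{v: v\approx_{o_i}u\text{ and }\mathrm{last}(v)=\mathrm{last}(u)\}.$$
Let $h_i(u)$ be the number of colours $j$ such that $\mathrm{cell}_i(u)$ meets more than $N$ $j$-sets. The colour $i$ is never counted, so $h_i(u)\le k-1$.

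For $0\le r<k$, nodes $u$ and $v$ are *$r$-linked* if at least one of the following holds:

- (L1) $u\approx_o v$ for some $o\in I$;
- (L2) $u$ and $v$ agree on at least $k-r$ colours;
- (L3) $u$ and $v$ agree on a colour $i$ with $h_i(u)\le r$ and $h_i(v)\le r$.

This relation is reflexive, symmetric and effectively regular. Let $C_r$ be its transitive closure. The stated inclusions are immediate.

*Step 1: $C_r$ has perfect recall.* If $us$ is a child of $u$, then $v\mapsto vs$ maps $\mathrm{cell}_i(u)$ into $\mathrm{cell}_i(us)$. Nodes that disagree on a colour are sent to nodes that disagree on it. Hence $h_i(u)\le h_i(us)$, and links of type (L3) pass to parents. So do those of types (L1) and (L2).

*Step 2: each $C_r$-class is a union of boundedly many pieces.* Here a *piece* is the set of nodes that agree with a given node on a given set of $k-r$ colours. Any two nodes of a piece are linked by (L2). We prove the bound
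$$M=2^k\,k!\,\lambda^k,\qquad\text{where }\lambda=N\,(kN+|S|N^{k+1}+1).$$

Let $K$ be a $C_r$-class. Choose a maximal set $U\subseteq K$ whose nodes pairwise agree on fewer than $k-r$ colours. By maximality, $K$ is a union of at most $2^k|U|$ pieces. Suppose for a contradiction that $|U|>k!\,\lambda^k$.

The sunflower lemma [12] states that any family of more than $k!(\lambda-1)^k$ sets of size $k$ has $\lambda$ members whose pairwise intersections all coincide. Apply it to the sets $\{(i,\text{the $i$-set of }u):i\in[k]\}$ for $u\in U$. We obtain $u_1,\dots,u_\lambda\in U$ and $B\subseteq[k]$ such that any two of these nodes agree exactly on $B$. Then $|B|<k-r$, so $A=[k]\setminus B$ has more than $r$ elements.

Call an $A$-component a *petal* if it contains some $u_t$. An information set with colour in $A$ contains at most one $u_t$, so a petal contains at most $N$ of them. There are therefore at least $\lambda/N$ petals.

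For $j\in B$, all petals lie in one $(A\cup\{j\})$-component. Write it as a union of at most $N$ information sets with colours in $A\cup\{j\}$. Each of those with colour in $A$ meets at most one petal, and we discard that petal. The remaining petals are together covered by at most $N$ $j$-sets. After doing this for every $j\in B$, more than $|S|N^{k+1}$ petals remain.

The class $K$ is connected by links and meets every petal. So each remaining petal $P$ contains a node $w_P$ that is linked to a node outside $P$. There are at most $|S|N^k$ possibilities for the last state of $w_P$ together with its $j$-sets for $j\in B$. Hence some $N+1$ of the nodes $w_P$ have the same last state and agree on $B$. As they lie in different petals, they pairwise disagree on every colour of $A$. If $w$ is one of them, then
$$h_j(w)\ge|A|>r\qquad\text{for all }j\in B.$$

Now consider any link from $w$. A link of type (L1) stays in the petal of $w$. A link of type (L2) involves a colour of $A$, because $k-r>|B|$, so it stays in the petal too. A link of type (L3) must also use a colour of $A$, by the last inequality. Thus no link from $w$ leaves its petal, a contradiction.

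*Step 3: $C_r$ is a view.* A shortest chain of links contains at most two nodes of each piece. So $C_r$ is the $2M$-fold composition of the link relation, and is effectively regular. The children of the nodes of a piece lie in at most $|S|$ pieces, so the branching is at most $M|S|$.

*Step 4: the sets $P_{i,r,d}$.* Define the *rank* of an $i$-set as the maximum of $h_i$ on it. By (L3), an $i$-set of rank $r$ lies inside one $C_r$-class. We show that a $C_r$-class contains at most $kNM$ $i$-sets of rank $r$.

Consider one of its pieces, defined by a set $B$ of $k-r$ colours. If $i\in B$, only one $i$-set meets it. Otherwise fix $j\in B$. The $i$-sets that meet the piece lie in one $\{i,j\}$-component, which is a union of at most $N$ information sets of colours $i$ and $j$. Any $i$-set of the component that is not among these is covered by at most $N$ $j$-sets. So, with at most $kN$ exceptions, an $i$-set meeting the piece meets at most $N$ $j$-sets for every $j\in B\cup\{i\}$. Its rank is then at most $k-(k-r+1)=r-1$. This proves the bound.

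In each $C_r$-class, number the $i$-sets of rank $r$ in the lexicographic order of their least nodes. For $d\le kNM$, let $P_{i,r,d}$ be the union of those numbered $d$. This is a first-order definition from regular relations, and the sets have the required property. ∎

*Proof of Theorem 5.* The inequality $\mathrm{cov}(O,I)\le N$ is decidable. Indeed, it says that every node belongs to a union of at most $N$ information sets of observations in $O$, on its own level, that is closed under $\approx_o$ for all $o\in O\cup I$. This is a first-order statement. The algorithm tries $N=1,2,\dots$ until $N$ bounds all the cover numbers in Definition 3. This search ends exactly on almost hierarchical instances.

Next, apply Lemma 7 to each block $\exists^{o_1}p_1\dots\exists^{o_k}p_k$ of $\varphi$, with $I$ the set of observations in its original body. Introduce fresh propositions $q_{i,r,d}$, and let $\bar q_r$ list those with middle index $r$. Replace the block by $\exists^{C_{k-1}}\bar q_{k-1}\dots\exists^{C_0}\bar q_0$, and replace $p_i$ in the body by
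$$\theta_i=\bigvee_{r,d}\,(P_{i,r,d}\wedge q_{i,r,d}).$$
On the $o_i$-set $P_{i,r,d}\cap K$, the value of $\theta_i$ is the value of $q_{i,r,d}$ on $K$. These values can be chosen independently. Thus $(\theta_1,\dots,\theta_k)$ ranges over exactly the tuples whose $i$-th entry is $o_i$-uniform. By induction on formulas, the replacement preserves truth at every node.

Inside a translated block, the views get finer from left to right. Every view introduced in its body is contained in $\sim_I$, hence in $C_0$. So Lemma 6 applies. ∎

**Corollary 8.** *In finite games with recurring hierarchical information, in the sense of [9], the existence of a winning strategy profile is decidable for all $\omega$-regular objectives, observable or not.*

*Proof.* Take as states the positions together with their observations, and label each state with its position. A strategy profile is then a block of uniform propositions that encode the players' actions. In the body, quantifiers with observation $[n]$ label the tree with the run of a deterministic parity automaton for the objective. A CTL\* formula checks these labellings, and checks acceptance on every path that follows the profile. Recurring hierarchical information is the condition on paths in Proposition 4(3), so Theorem 5 applies. ∎

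### 4.2 Undecidability on each structure with infinite cover number

**Theorem 9.** *Fix any CKS $\mathcal S$, and any $o$ and $I$ with $\mathrm{cov}(o,I)=\infty$. Truth in $\mathcal S$ is undecidable for formulas*
$$\exists^o\bar p.\ \forall^o q\,\forall^o q'\,\forall^o z.\ \Big(\bigwedge_{o'\in I}\exists^{o'}z'.\,\mathbf{AG}(z\leftrightarrow z')\Big)\rightarrow\chi, \tag{2}$$
*where $\chi$ is a CTL formula over $\bar p,q,q',z$.*

*Proof.* In this proof, *component* means $(\{o\}\cup I)$-component. The premise in (2) says that $z$ is a union of components. The $o$-sets form a tree of degree at most $|S|$, in which $x<y$ if the nodes of $y$ have a proper prefix in $x$. We regard $o$-uniform propositions as labellings of this tree.

A *queue automaton* is a finite automaton in which each transition pushes or pops a letter. A sequence $\delta_1\dots\delta_m$ of transitions is *accepting* if:

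- it is a path from the initial state to a final state;
- it has as many pushes as pops;
- for each $h$, the $h$-th push precedes the $h$-th pop and has the same letter.

A queue can simulate a Turing tape, so the existence of an accepting sequence is undecidable (see, e.g., [11]). We may assume that final states are not initial and have no outgoing transitions.

We write the sequence along one branch of the tree of $o$-sets. Each push starts a side branch, which ends in the component of the matching pop.

Let $\bar p$ consist of a proposition $t$ and a proposition $p_\delta$ for each transition $\delta$. Let $e$, $\mathit{push}$, $\mathit{push}_a$ and $\mathit{pop}_a$ be the disjunctions of the $p_\delta$ over all transitions, all pushes, pushes of $a$ and pops of $a$, respectively. An *event* is an $o$-set satisfying $e$. A *tip* is an $o$-set that satisfies $t\wedge\neg e$ and has an event among its ancestors. The deepest such event is its *origin*. For Boolean combinations $\alpha,\beta$ of $o$-uniform propositions, the formula
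$$\mathrm{tip}(\alpha,\beta):=\mathbf{EF}\big(e\wedge\alpha\wedge\mathbf{EX}\,\mathbf E(\neg e\ \mathbf U\ (\neg e\wedge t\wedge\beta))\big)$$
says that some tip satisfies $\beta$ and has an origin satisfying $\alpha$.

The formula $\chi$ is the conjunction of the following.

(a) $\mathbf{EF}(e\wedge q)\wedge\mathbf{EF}(e\wedge q')\to\mathbf{EF}(e\wedge q\wedge\mathbf{EF}(e\wedge q'))\vee\mathbf{EF}(e\wedge q'\wedge\mathbf{EF}(e\wedge q))$.

(b) The constraints of the finite control:

- $\mathbf{AG}\neg(p_\delta\wedge p_{\delta'})$, for $\delta\ne\delta'$;
- $\neg\mathbf E(\neg e\,\mathbf U\,p_\delta)$, if $\delta$ does not start in the initial state;
- $\mathbf{AG}(p_\delta\to\neg\mathbf{EX}\,\mathbf E(\neg e\,\mathbf U\,p_{\delta'}))$, if $\delta'$ does not start where $\delta$ ends;
- the disjunction of $\mathbf{EF}p_\delta$ over the $\delta$ that end in a final state.

(c) $\mathbf{EF}(\mathit{push}\wedge q)\to\mathrm{tip}(\mathit{push}\wedge q,\top)$.

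(d) $\mathrm{tip}(\mathit{push}_a,z)\leftrightarrow\mathbf{EF}(\mathit{pop}_a\wedge z)$, for each letter $a$.

(e) $\mathbf{AG}\big(e\wedge q\to\mathbf{AX}\,\mathbf{AG}\neg(e\wedge q)\big)\wedge\mathrm{tip}(q,z)\wedge\mathrm{tip}(q,q')\to\mathbf{EF}(z\wedge q')$.

(f) $\mathbf{AG}\big(e\wedge\neg q\to\mathbf{AG}\neg(e\wedge q)\big)\wedge\mathrm{tip}(q,z)\wedge\mathrm{tip}(\neg q,q')\to\mathbf{EF}(z\wedge\mathbf{EX}\,\mathbf{EF}q')$.

*Suppose that (2) holds*, and fix a witness $\bar p$. Taking single $o$-sets for $q$ and $q'$ in (a) shows that the events form a chain. By (b), this chain is finite and spells a path from the initial state to a final state. By (c), each push event $x$ is the origin of a tip.

Apply (e) with $q$ equal to $x$, $z$ the component of one tip of $x$, and $q'$ any tip of $x$. It shows that all tips of $x$ lie in one component. By (d), this component contains a pop event with the same letter as $x$. That event is unique, because events have distinct depths. Call it $f(x)$. It has the depth of the tips of $x$, so $x<f(x)$. The other direction of (d) shows that every pop event is in the image of $f$.

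Let $x<x'$ be push events. Apply (f) with $q$ the union of the events up to $x$, $z$ the component of $f(x)$, and $q'$ a tip of $x'$. It shows that this tip is deeper than $f(x)$, so $f(x)<f(x')$. Thus $f$ is an increasing bijection from pushes to pops, and the events spell an accepting sequence.

*Conversely, let $\delta_1\dots\delta_m$ be accepting.* If $\delta_i$ is a push, let $\delta_{f(i)}$ be the matching pop. Choose a component $K$ with more than $|S|^m$ $o$-sets. These $o$-sets and their ancestors form a finite tree $F$ with more than $|S|^m$ leaves, all of the same depth. By perfect recall,
$$\text{vertices of $F$ of equal depth lie in the same component.}\tag{3}$$

Since $F$ has degree at most $|S|$, some branch contains vertices $x_1<\dots<x_m$ that each have at least two children in $F$. Label $x_i$ with $p_{\delta_i}$. For each push $\delta_i$, leave the branch at $x_i$ and descend in $F$ to a vertex $y_i$ at the depth of $x_{f(i)}$. Label the $y_i$ with $t$. The tips are then exactly the $y_i$, and the origin of $y_i$ is $x_i$.

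Let $q,q'$ be $o$-uniform and let $z$ be a union of components. Formulas (a)–(c) clearly hold, and (d) follows from (3). The first premise of (e) says that at most one event satisfies $q$. Its other two premises then concern the same tip, which satisfies $z\wedge q'$.

The first premise of (f) says that the events satisfying $q$ form an initial segment. Its other premises then give $i<j$ such that $y_i$ satisfies $z$ and $y_j$ satisfies $q'$. Since $f(i)<f(j)$, the tip $y_j$ has a proper ancestor at the depth of $y_i$, and this ancestor satisfies $z$ by (3). So (f) holds, and with it (2). ∎

### 4.3 The classification

Let $\sqsubseteq$ be a reflexive relation on a set $\Omega$ of observations. It need not be transitive. The fragment $\mathrm{QCTL}^*_{i,\sqsubseteq}$ consists of the formulas over $\Omega$ in which $o\sqsubseteq o'$ whenever $\exists^{o'}$ lies in the scope of $\exists^o$. Write $o^\uparrow=\{o':o\sqsubseteq o'\}$.

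**Theorem 10.** *For every CKS $\mathcal S$ and every such relation $\sqsubseteq$, the following are equivalent.*

1. *$\mathrm{cov}(o,o^\uparrow)<\infty$ for every $o\in\Omega$.*
2. *$(\mathcal S,\varphi)$ is almost hierarchical for every $\varphi\in\mathrm{QCTL}^*_{i,\sqsubseteq}$.*
3. *The set $\{\varphi\in\mathrm{QCTL}^*_{i,\sqsubseteq}:\mathcal S\models\varphi\}$ is decidable.*

*One algorithm, independent of $\mathcal S$ and $\sqsubseteq$, solves all the decidable cases.*

*Proof.* Assume item 1. Take $O$ and $I$ as in Definition 3, and let $o$ be the member of $O$ that occurs first in the block. Then $O\cup I\subseteq o^\uparrow$, so inequality (1) gives item 2. Item 2 implies item 3 by Theorem 5, which also provides the single algorithm. If item 1 fails for $o$, apply Theorem 9 with $I=o^\uparrow$. The formulas (2) belong to the fragment because $o\sqsubseteq o$, so item 3 fails. ∎

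**Remark 11.** Three special cases are worth noting.

- The whole logic is decidable on $\mathcal S$ if and only if the levels of $T$ have bounded size. Indeed, $\mathrm{cov}([n],\{\emptyset\})$ is the supremum of these sizes, and it bounds every cover number.
- A fragment $\mathrm{QCTL}^*_{i,\sqsubseteq}$ is decidable on all structures if and only if $o\sqsubseteq o'$ implies $o\subseteq o'$. Indeed, on the complete graph over $\{0,1\}^n$, $\mathrm{cov}(o,\{o'\})=\infty$ whenever $o\not\subseteq o'$.
- Dynamic hierarchical information, meaning that every node is ordered, does not suffice for nested quantifiers. This bears on the question raised in [3]. Let a public first move select which of two observations receives a stream of arbitrary bits, while the other receives a constant. Every node is ordered, but each observation has infinite cover number with respect to the other. Both nesting orders are therefore undecidable.

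## 5 Limits of the criterion

### 5.1 The criterion cannot be made effective

Finiteness of a cover number is semi-decidable, by the proof of Theorem 5. In view of Theorem 10, the next result shows that no decidable condition characterises the decidable cases. As in [19], we encode computation steps by indistinguishability.

**Proposition 12.** *Given a CKS, it is undecidable whether $\mathrm{cov}(o,\{o'\})<\infty$, where $o=\{1\}$ and $o'=\{2\}$.*

*Proof.* A deterministic Turing machine is *mortal* if it halts from every configuration, with arbitrary contents on its two-way infinite tape. Mortality is undecidable [16]. By compactness, a mortal machine has a uniform bound $b$ on the length of its runs, so mortality is semi-decidable.

Encode tape segments as words in which at most one letter is marked with the head and its state. Consider the pairs $(c,c')$ of such $\omega$-words where $c'=c$ or $c'$ follows from $c$ in one step. Their finite prefixes $(w,w')$ form a prefix-closed regular language in which every word can be extended. From a deterministic automaton for it, build a CKS whose non-root nodes are the nonempty prefixes, with $o$ observing $w$ and $o'$ observing $w'$. Every $(w,w)$ is a node. Hence the cover number is the supremum of the sizes of the connected components of the undirected graph with edges $(w,w')$.

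An edge between distinct words is of one of two kinds. It is an *internal* step, where both words contain the head, or it is a step where the head crosses the right end. In the second case the words differ only in their last letter.

Suppose the machine is mortal. By determinism, words connected by internal steps all lead, in at most $b$ internal steps, to one word from which no internal step is possible. So they agree outside a window of at most $2b+1$ cells that contains all their head positions. If one of them is incident to a crossing edge, this window lies within the last $2b+1$ cells. Thus the words of any component agree outside one window of that length, and the cover number is finite.

On the other hand, an infinite run without a repeated configuration gives arbitrarily large components. So the machine is immortal if and only if some run repeats a configuration or the cover number is infinite. The first alternative is semi-decidable. If the second were decidable, mortality would be decidable too. ∎

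### 5.2 Short indistinguishability chains do not suffice

The *information graph* of two observations has their information sets as vertices, with an edge between sets that intersect. For a block with two observations and a quantifier-free body, Definition 3 asks that its connected components have vertex covers of bounded size. This bounds the length of simple paths. Since classical undecidability proofs rely on long paths, one might hope that bounded path length suffices. It does not.

**Theorem 13.** *There is a CKS with four states such that the information graph of $\{1\}$ and $\{2\}$ has no simple path with more than seven vertices, and truth is undecidable for formulas $\exists^{\{1\}}\bar p\,\exists^{\{2\}}g'.\,\mathbf A\psi$ with $\psi$ in LTL.*

*Proof.* The states are $\{0,1\}^2$ and the initial state is $(0,0)$. Each state $(0,b)$ has successors $(0,0)$, $(0,1)$ and $(1,1)$. Each state $(1,b)$ has the single successor $(1,0)$. Proposition $\mathit{off}$ holds when the first coordinate is $1$, and $\mathit{new}$ when the second is $1$.

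Number positions from $0$. The $\{1\}$-sets at position $t$ are the *trunk*, where $\mathit{off}$ has never held, and one *branch $m$* for each $1\le m\le t$, where $\mathit{off}$ first held at $m$. A $\{2\}$-set consists of one trunk node and, if $\mathit{new}$ has occurred, one node of branch $m$, where $m$ is its last occurrence. Removing the trunk from a level of the information graph thus leaves disjoint stars. This gives the bound on paths.

We reduce from the problem of whether a finite set of Wang tiles admits a doubly periodic tiling, which is undecidable [15]. The tuple $\bar p$ consists of propositions $s$ and $g$, and one proposition for each tile. We take
$$\psi=\mathbf G(\mathit{off}\to(g\leftrightarrow g'))\wedge(\mathbf G\neg \mathit{off}\to\psi').$$
On the trunk, the values of $\bar p$ depend only on the position. For $m\ge1$ let
$$f(m)=1+\min\{t\ge m: g\text{ holds on branch $m$ at position }t\}.$$

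A trunk path is determined by the set $W$ of positions where $\mathit{new}$ holds, and $W$ can be any set of positive integers. From $m\in W$ until just before the next element of $W$, the first conjunct of $\psi$ forces $g'$ to copy $g$ from branch $m$. The labels of the path therefore determine how $f(m)$ compares with that next element. If there is no next element, they determine $f(m)$ itself. The following are thus first-order properties of the labelled path, and can be effectively expressed by an LTL formula $\psi'$ [14].

1. Proposition $s$ holds at position $1$ and infinitely often. Its occurrences cut the positive integers into finite intervals, the *rows* $R_1,R_2,\dots$. Each position carries exactly one tile. Within a row, consecutive tiles match horizontally, and so do the last and the first.
2. If $W=\{m\}$, then $f(m)$ is defined and lies in the row after that of $m$, and the tiles at $m$ and $f(m)$ match vertically.
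3. Suppose $W=\{m_i:i\ge i_0\}$ with $m_i\in R_i$. If $m_{i+1}\ge f(m_i)$ for all $i$, or $m_{i+1}\le f(m_i)$ for all $i$, then $m_{i+1}=f(m_i)$ for all large $i$.

A periodic tiling with horizontal period $w$ satisfies these conditions, with rows of length $w$ and $f(m)=m+w$. For condition 3, the offsets of the $m_i$ within their rows are monotone and bounded.

Conversely, assume that the conditions hold on all trunk paths. An *orbit* is a sequence $(x_i)_{i\ge i_0}$ with $x_i\in R_i$ and $x_{i+1}=f(x_i)$. Call it *isolated at $i$* if, for all $m\in R_i$,
$$m<x_i\Rightarrow f(m)<x_{i+1}\qquad\text{and}\qquad m>x_i\Rightarrow f(m)>x_{i+1}.$$
Every orbit is isolated at all large $i$. Otherwise, by symmetry, we may assume that infinitely many rows $R_i$ contain some $m>x_i$ with $f(m)\le x_{i+1}$. Replacing $x_i$ by such an $m$ in infinitely many pairwise non-consecutive rows violates condition 3.

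It follows that any two orbits are eventually equal or eventually strictly ordered. Up to eventual equality there are only finitely many orbits. If not, there is an infinite strictly monotone sequence of them. Following each in turn, and switching to the next once their order has stabilised, again violates condition 3.

Choose finitely many representative orbits, all defined and isolated from some row $R_{i_1}$ on. Every position in a row $R_i$ with $i\ge i_1$ lies on one of them, since otherwise its orbit would never meet them. So $f$ is an increasing bijection from $R_i$ onto $R_{i+1}$ for all $i\ge i_1$. These rows tile a half-infinite cylinder. Two of them carry the same tiles, which gives a doubly periodic tiling. ∎

## 6 Conclusion and future work

On a given finite structure, a fragment of $\mathrm{QCTL}^*_i$ defined by a reflexive nesting relation is decidable exactly when its cover numbers are finite. In that case it reduces effectively to hierarchical formulas over another structure. Otherwise it is undecidable with a single quantifier alternation.

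The classification does not cover fragments that forbid this alternation. In particular, for a single existential block we have proved that Definition 3 is sufficient and that bounded path length is not, but we have no exact criterion. Finding one would classify distributed synthesis over all finite information structures. It would also be useful to know the precise complexity when the cover numbers are given. Our procedure is non-elementary, which is unavoidable already for hierarchical formulas [2].
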